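\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O_{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\title{Orbit counting and the bicanonical map of Keum's fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Brino and Di Cerbo that Keum's fake projective planes are embedded by their bicanonical systems. The vanishing theorem behind it is replaced by a count of orbits: neither $4$ nor $8$ is a sum of threes and sevens. We also reprove the existence of a nonstandard exceptional collection, and extend it to all of Keum's planes.
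\end{abstract}

\section{Introduction}

The subject of this note is the geometry of curves of small degree on Keum's fake projective planes, that is, on the fake projective planes whose automorphism group is the nonabelian group $G_{21}$ of order $21$. Our main purpose is to give an elementary proof of the following result of Di Brino and Di Cerbo \cite[Theorem 1.1]{DD}.

\begin{thm}\label{first}
If $X$ is a fake projective plane and $\Aut(X)=G_{21}$, then the bicanonical map
\[
\varphi_{|2K_{X}|}: X\rightarrow \pp^{9}
\]
is an embedding.
\end{thm}

By Reider's theorem, the problem is to exclude curves of self-intersection one. In \cite{DD} this is done by quoting the vanishing $H^{0}(X;\OO(2))=0$, where $\OO(1)$ is the cubic root of $K_{X}$. Several proofs of this vanishing are known. Galkin, Katzarkov, Mellit and Shinder \cite{GKMS} compute the representation $H^{0}(X;\OO(4))$ with the holomorphic Lefschetz formula; see also \cite{GKS}. Keum \cite{Keumvan} works with an elliptic fibration on the resolution of $X/(\Z/7\Z)$. Lai and Yeung \cite{LY} combine fixed point formulas on curves with the absence of totally geodesic curves on $X$. All of these proofs rest on the analysis of fixed points and quotients in \cite{Keum}.

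From \cite{GKMS} we keep the idea of letting $G_{21}$ act on the three dimensional space $H^{0}(X;\OO(4))$, but we do not compute this representation. We observe instead that an invariant curve of small degree would yield a second invariant curve, meeting it in $4$ or $8$ points counted with multiplicity, and that these points cannot be divided into orbits. All we need to know about the action is that no point is fixed by the whole group, which is automatic on a surface. No fixed point formula, quotient surface or linearization of line bundles appears, and nothing from \cite{Keum} is needed.

The same count, together with the classical Jacobian of a net, gives the second result.

\begin{thm}\label{second}
Every fake projective plane $X$ with $\Aut(X)=G_{21}$ carries a nonstandard exceptional collection $\OO,\ -\OO(1)-T,\ -\OO(2)$, where $T$ is a nontrivial torsion line bundle.
\end{thm}

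A more precise version is Theorem \ref{collections} below. The case $H_{1}(X;\Z)=(\Z/2\Z)^{4}$ is \cite[Theorem 1.2]{DD}. The proof given there also uses the Toledo invariant and the arithmetic type of $\pi_{1}(X)$, and we need neither.

Apart from standard surface theory, the proofs of both theorems use one outside fact, which is also used in \cite{DD}: by the classification of fake projective planes, $H_{1}(X;\Z)$ is $(\Z/2\Z)^{3}$, $(\Z/2\Z)^{4}$ or $(\Z/2\Z)^{6}$.

\section{Preliminaries}

Here we fix the notation and state the two results that we quote. We work over $\C$ and write line bundles additively, with $\cong$ for linear and $\equiv$ for numerical equivalence.

\begin{defn}
A \emph{fake projective plane} is a smooth projective surface of general type with the Betti numbers of $\pp^{2}$.
\end{defn}

Such a surface $X$ has $p_{g}=q=0$, and $K_{X}$ is ample with $K_{X}^{2}=9$. Thus $\Pic(X)=H^{2}(X;\Z)$ has rank one, and its torsion subgroup is isomorphic to $H_{1}(X;\Z)$. By Poincar\'e duality, it is generated modulo torsion by an ample class $H$ with $H^{2}=1$.

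\begin{defn}
The \emph{degree} of a divisor or line bundle is its intersection number with $H$. The symbol $L_{k}$ stands for an arbitrary line bundle of degree $k$.
\end{defn}

We have $L_{k}\cdot L_{l}=kl$, the bundles of degree zero are the torsion bundles, and $K_{X}$ has degree $3$. Automorphisms preserve degrees, and a nonzero effective divisor has positive degree. The Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(X;L_{k})=\tfrac{1}{2}(k-1)(k-2).
\end{equation}

The first quoted result is the following weak form of Reider's theorem \cite{Reider}; see \cite[Theorem IV.11.4]{BHPV}.

\begin{thm}[Reider]\label{reider}
Let $N$ be a nef divisor with $N^{2}\geq 9$ on a smooth projective surface $S$. If $K_{S}+N$ is not very ample, then there is a nonzero effective divisor $C$ such that either $C^{2}\leq 0$, or $N^{2}=9$ and $N\equiv 3C$.
\end{thm}

The second is part of the computer assisted classification of Prasad--Yeung \cite{PY} and Cartwright--Steger \cite{CS}. The relevant entries are reproduced in \cite[Table A]{GKS}.

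\begin{thm}[Cartwright--Steger]\label{torsion}
If $X$ is a fake projective plane with $\Aut(X)=G_{21}$, then $H_{1}(X;\Z)=(\Z/2\Z)^{r}$ with $r=3$, $4$ or $6$. In particular, $2T\cong\OO$ for every torsion line bundle $T$.
\end{thm}

Finally, we need exceptional collections only in the case of line bundles.

\begin{defn}
A sequence of line bundles $E_{0},\ldots,E_{n}$ on $X$ is \emph{exceptional} if $\Ext^{\bullet}(E_{i},E_{i})=\C$ for all $i$ and $\Ext^{\bullet}(E_{j},E_{i})=0$ for $j>i$.
\end{defn}

On a fake projective plane the first condition always holds, as $p_{g}=q=0$. The second says that all the cohomology of $E_{i}-E_{j}$ vanishes for $j>i$.

\section{The bicanonical map of Keum's planes}

This section contains the proof of Theorem \ref{first}. We start with three known estimates, whose proofs we include. The first two appear in \cite{GKMS} and \cite{DD}. The third, and the idea of its proof, are taken from \cite[Sections 1 and 2]{GKS}.

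\begin{lem}\label{sections}
On any fake projective plane $X$,
\[
h^{0}(X;L_{4})=3,\qquad h^{0}(X;L_{2})\leq 2,\qquad h^{0}(X;L_{3})\leq 1.
\]
\end{lem}

\begin{proof}
The equality follows from \eqref{RR} and Kodaira vanishing. The addition map $|L_{2}|\times|L_{2}|\rightarrow|2L_{2}|=\pp^{2}$ has finite fibers, so $\dim|L_{2}|\leq 1$.

Since $\chi(X;L_{3})=1$, by Serre duality the last bound follows if $H^{1}(X;T)=0$ for the torsion bundle $T=K_{X}-L_{3}$. As $T$ is unitary flat, Hodge theory identifies the conjugate of this group with the space of closed holomorphic $1$-forms $\alpha$ with values in $-T$. For such an $\alpha$, the form $\eta=i\alpha\wedge\overline{\alpha}$ is an ordinary closed semipositive $(1,1)$-form, and $\eta\wedge\eta=0$. Since $H^{2}(X;\mathbb R)$ is spanned by a K\"ahler class $[\omega]$, this forces $[\eta]=0$. Hence $\int_{X}\eta\wedge\omega=0$, and so $\alpha=0$.
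\end{proof}

\emph{From now on, $X$ is a fake projective plane and $G=\Aut(X)=G_{21}$.} The dimension of an irreducible representation of $G$ divides $21$. Hence every two dimensional representation of $G$ is a sum of two one dimensional ones. We use this fact twice.

\begin{lem}\label{orbits}
Every $G$-orbit in $X$ consists of $3$, $7$ or $21$ points.
\end{lem}

\begin{proof}
Otherwise $G$ fixes a point. The action of a finite group is linear in suitable coordinates near a fixed point, so $G$ acts faithfully on the tangent plane. This action is diagonalizable, whereas $G$ is not abelian.
\end{proof}

The next proposition is the heart of the argument.

\begin{prop}\label{invariant}
No reduced irreducible curve $C\subset X$ of degree $d\leq 2$ is $G$-invariant.
\end{prop}

\begin{proof}
Suppose that $C$ is invariant, and put $m=4/d$. Then $G$ acts on the space $V=H^{0}(X;mC)$ of rational functions $f$ with $\dv(f)+mC\geq 0$. This space has dimension three. The constants form a subrepresentation, which has a two dimensional invariant complement. Therefore $V$ has a basis of common eigenvectors for $G$.

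By Lemma \ref{sections} we have $h^{0}(X;(m-1)C)\leq 2$, so one of these eigenvectors, say $f$, has a pole of order exactly $m$ along $C$. Then
\[
E=\dv(f)+mC
\]
is a $G$-invariant effective divisor of degree $4$ which does not contain $C$. The local intersection numbers of $E$ and $C$ are constant along $G$-orbits. By Lemma \ref{orbits},
\[
4d=E\cdot C=3a+7b
\]
for some integers $a,b\geq 0$. But neither $4$ nor $8$ has this form.
\end{proof}

\begin{cor}\label{nolines}
There is no effective divisor of degree one on $X$.
\end{cor}

\begin{proof}
Such a divisor $C$ is reduced and irreducible. For $g\in G$ the class $gC-C$ is torsion, so $C+2gC\cong 3C$ by Theorem \ref{torsion}. By Lemma \ref{sections}, the only member of $|3C|$ is $3C$. Thus $gC=C$ for all $g$, contrary to Proposition \ref{invariant}.
\end{proof}

We can now conclude as in \cite{DD}.

\begin{proof}[Proof of Theorem \ref{first}]
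Every nonzero effective divisor $C$ on $X$ has $C^{2}>0$, and none satisfies $K_{X}\equiv 3C$, by Corollary \ref{nolines}. Theorem \ref{reider} with $N=K_{X}$ shows that $2K_{X}$ is very ample. By \eqref{RR} and Kodaira vanishing, $h^{0}(X;2K_{X})=10$.
\end{proof}

\section{Nonstandard exceptional collections}

In this section we prove Theorem \ref{second}. By Theorem \ref{torsion}, the line bundle $\OO(1)=K_{X}-2L_{1}$ does not depend on the choice of $L_{1}$. Its class is therefore fixed by $G$, and the choice $L_{1}=\OO(1)$ shows that $3\OO(1)\cong K_{X}$. We write $\OO(k)=k\OO(1)$. By Corollary \ref{nolines}, every effective divisor of degree two is reduced and irreducible.

We first recover the vanishing theorem of \cite{GKMS} and \cite{Keumvan}.

\begin{prop}\label{vanishing}
If the class of $L_{2}$ is fixed by $G$, then $H^{0}(X;L_{2})=0$. In particular, $H^{0}(X;\OO(2))=0$.
\end{prop}

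\begin{proof}
Otherwise $G$ acts on $|L_{2}|$, which is a point or a projective line by Lemma \ref{sections}. A subgroup of $\mathrm{PGL}_{2}(\C)$ of odd order is cyclic, so it has a fixed point on $\pp^{1}$. In either case $|L_{2}|$ has a $G$-invariant member, contrary to Proposition \ref{invariant}.
\end{proof}

For the other classes of degree two, a count is enough.

\begin{prop}\label{six}
At most six classes of degree two in $\Pic(X)$ are effective.
\end{prop}

\begin{proof}
By Theorem \ref{torsion}, the net $|\OO(4)|$ contains $2D$ for every curve $D$ of degree two. Let $u_{0},u_{1},u_{2}$ be a basis of $H^{0}(X;\OO(4))$. In local coordinates $x,y$ and a local trivialization, put
\[
J=\det\bigl(u_{i},\ \partial_{x}u_{i},\ \partial_{y}u_{i}\bigr)_{i=0,1,2}\;dx\wedge dy.
\]
This defines a global section of $K_{X}+\OO(12)$, a bundle of degree $15$. A change of basis multiplies $J$ by a nonzero constant.

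Suppose that $J\neq 0$. Given a curve $D=\{s=0\}$ of degree two, we may take $u_{0}=s^{2}$. Then $s$ divides the first row, so $J$ vanishes along $D$. If there were seven such curves, subtracting them from $\dv(J)$ would leave an effective divisor of degree one, contrary to Corollary \ref{nolines}.

Suppose that $J=0$. Then the image of the rational map given by the net is a curve, which spans $\pp^{2}$. So the net is composed with a pencil, and this pencil is linear because $q=0$. That is, every member of the net has the form $Z+F_{1}+\cdots+F_{n}$, where $Z$ is the fixed part, $n\geq 2$, and the $F_{i}$ belong to one linear system $|F|$. Corollary \ref{nolines} gives $\deg F\geq 2$, whence $Z=0$, $n=2$ and $\deg F=2$. Now $2D=F_{1}+F_{2}$ forces $D=F_{1}$, so $F$ is the only effective class of degree two.
\end{proof}

Since $X$ has at least seven nontrivial torsion line bundles, Theorem \ref{second} is contained in the following statement.

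\begin{thm}\label{collections}
For all but at most six torsion line bundles $T$ on $X$, the collection
\[
\OO,\quad -\OO(1)-T,\quad -\OO(2)
\]
is exceptional.
\end{thm}

\begin{proof}
As $-T\cong T$, we must show that $\OO(2)$ and $\OO(1)+T$ have no cohomology. Both have $\chi=0$ by \eqref{RR}, so it suffices to treat $H^{0}$ and $H^{2}$. By Serre duality, we need the four bundles
\[
\OO(1),\qquad \OO(1)+T,\qquad \OO(2),\qquad \OO(2)+T
\]
to have no nonzero sections. Corollary \ref{nolines} covers the first two, and Proposition \ref{vanishing} the third. Proposition \ref{six} covers the fourth, with at most six exceptions.
\end{proof}

\begin{rem}
If one admits a further result, which does rely on \cite{Keum}, there are no exceptions at all. The $7$-Sylow subgroup of $G$ permutes the effective classes $\OO(2)+T$. There are fewer than seven of them, so it fixes each one. By \cite[Corollary 3.4]{CK}, this subgroup fixes at most one nontrivial torsion class. Since the subgroup is normal, every torsion class that it fixes is then fixed by $G$, and Proposition \ref{vanishing} applies. Hence none of Keum's planes contains a curve of degree two. For $H_{1}(X;\Z)=(\Z/2\Z)^{4}$, this was proved in \cite{BJLM} by computer, from explicit equations.
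\end{rem}

\end{document}
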